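\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Nice continuous rational maps into spheres:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact real algebraic variety with $\dim X<2p$. We give a
short proof that every continuous map from $X$ into the unit $p$-sphere
which is homotopic to a nice continuous rational map is a uniform limit
of such maps. For nonsingular $X$ this is a theorem of Kucharz. Our only
tools are the Weierstrass approximation theorem, Cramer's rule and the
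dimension theory of semialgebraic sets.
\end{abstract}

\section{Introduction and main results}\label{sec-1}

By a \emph{real algebraic variety} we mean an affine real algebraic
variety in the sense of \cite{BCR}. Up to isomorphism, it is an algebraic
subset of some $\R^m$ with its sheaf of regular functions. Singularities
are allowed. Topological terms refer to the Euclidean topology when the
word ``Zariski'' is absent.

Let $X$ be a compact real algebraic variety and let
$\SB^p\subseteq\R^{p+1}$ be the unit sphere, $p\geq1$. Approximation in
the space $\C(X,\SB^p)$ of continuous maps is understood in the
compact-open topology, that is, uniformly. A map $f\in\C(X,\SB^p)$ is
\emph{continuous rational} if it is regular on some Zariski open dense
subset of $X$. The complement of the largest such subset is its
\emph{irregularity locus} $P(f)$, and $f$ is \emph{nice} if
$f(P(f))\neq\SB^p$.

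Our purpose is to give an elementary proof of the following result.

\begin{theorem}\label{th-1-1}
Suppose that $X$ is a compact real algebraic variety, $p$ is a positive
integer, and $\dim X<2p$. Then these two properties of a continuous map
$h\colon X\to\SB^p$ are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $h$ is a uniform limit of nice continuous rational maps.
\item The homotopy class of $h$ contains a nice continuous rational map.
\end{enumerate}
\end{theorem}

The case where $X$ is nonsingular and $\dim X+3\leq2p$ is the main theorem
of Kucharz's paper \cite[Theorem~1.1]{K16}. There a smooth fiber of $h$
is approximated by nonsingular Zariski locally closed subvarieties. This
involves framed cobordism, Whitney's embedding and isotopy theorems,
resolution of singularities, and the homotopy and approximation criteria
of \cite{K09,K14}. Kucharz later reached the range $\dim X<2p$ for
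nonsingular $X$, together with a $\C^k$ version and a cohomological
criterion, cf.~\cite[Theorem~1.9]{K24}. That proof combines the theory of
sprays with \cite{K09,KK} and Benoist's work \cite{Ben} on algebraic
approximation of submanifolds. The subject is pursued in \cite{K26},
whose text we have not been able to consult. None of these results is
used below. We treat only the equivalence of (a) and (b), and the absence
of submanifolds from the argument is what allows $X$ to be singular.

The proof has two steps. First, a nice map is deformed, by an explicit
formula, into a map that is constant on a Zariski closed set $S$ of
dimension at most $\dim X-p$ and regular outside $S$. Second, this map is
moved arbitrarily close to $h$ by finitely many reflections that depend
regularly on the point of $X$. The irregularity locus stays inside $S$.
Since $\dim S<p$, the resulting map is nice.

When niceness is not demanded, the second step alone suffices, and it
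answers Questions (Q1) and (Q2) of \cite{K16} in all dimensions.

\begin{theorem}\label{th-1-2}
Suppose that $X$ is a compact real algebraic variety and $p$ is a positive
integer. Every continuous map $X\to\SB^p$ homotopic to a regular
(respectively, continuous rational) map is a uniform limit of regular
(respectively, continuous rational) maps.
\end{theorem}

The regular case is due to Bochnak and Kucharz \cite[Theorem~1.1]{BK}. The
continuous rational case follows from
\cite[Corollaries~1.4 and~1.5]{K24} if $X$ is nonsingular and the given
rational map is either nice or of class $\C^1$.

The idea of the second step is not new. Following a homotopy in small
steps, with a Weierstrass approximation at each of them, is the method of
sprays of \cite{BK}, which goes back to Gromov; cf.\ also \cite{Bec} for
$p=1,3,7$. Our reflection formula is a homogeneous form of the
stereographic spray credited to Koll\'ar in \cite[Example~2.6]{BK}. The
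contribution of this note is the first step, Proposition~\ref{prop-2-3},
and the observation that it makes niceness automatic. In that step a fiber
is enlarged to a set given by $p$ equations and the residual part is sent
to one point. This is in the spirit of the constructions of
\cite{K09,K14} and of linkage as used in \cite{Ben}.

Section~\ref{sec-2} contains the proofs of both theorems.

\section{Reflections and small irregularity loci}\label{sec-2}

From now on $X\subseteq\R^m$ is a compact algebraic set of dimension $n$,
and $p\geq1$. Polynomial maps on $X$ are restrictions of polynomial maps
on $\R^m$. A set of negative dimension is empty. Besides the Weierstrass
theorem, we use three textbook facts.

\begin{enumerate}[label=(F\arabic*)]
\item A Zariski closed set is the zero set of a single polynomial. A
regular function on a Zariski open set $U\subseteq X$ is a quotient of
polynomials whose denominator has no zero in $U$,
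cf.~\cite[Sections~2.1 and~3.2]{BCR}. Hence finitely many regular
functions on $U$ have a common polynomial denominator $q\geq0$ whose zero
set in $X$ is $X\setminus U$.

\item The dimension of a semialgebraic set is unchanged by Zariski closure
and is not increased by semialgebraic maps, cf.~\cite[Section~2.8]{BCR}.

\item If $\varphi\colon T\to\R^p$ is a semialgebraic map and
$\dim T\leq n$, then $\dim\varphi^{-1}(y)\leq n-p$ for all $y$ in a dense
subset of $\R^p$, cf.~\cite[Chapter~4, Corollary~1.6]{vdD}.
\end{enumerate}

For $u\in\SB^p$ and $w\in\R^{p+1}\setminus\{0\}$, let
\begin{equation*}
\rho(u,w)=\frac{2\langle u,w\rangle}{|w|^2}\,w-u\in\SB^p
\end{equation*}
be the reflection of $u$ in the line $\R w$. The map $\rho$ is regular. If
$v\in\SB^p$ and $v\neq-u$, then $|u+v|^2=2\langle u,u+v\rangle$, and so
\begin{equation}\label{eq-1}
\rho(u,u+v)=v.
\end{equation}
Call a set $\F\subseteq\C(X,\SB^p)$ \emph{stable} if $\rho(f,w)\in\F$ for
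every $f\in\F$ and every nowhere zero polynomial map
$w\colon X\to\R^{p+1}$.

\begin{lemma}\label{lem-2-1}
If $\F$ is stable, then its closure $\overline{\F}$ contains every
continuous map homotopic to a member of $\F$.
\end{lemma}

\begin{proof}
A homotopy on $X$ is uniformly continuous. After subdividing it, we need
only show that if $h_0\in\overline{\F}$, $h_1\in\C(X,\SB^p)$ and
$|h_0-h_1|<2$ everywhere, then $h_1\in\overline{\F}$. Choose $f_j\in\F$
converging to $h_0$. As $h_0+h_1$ has no zero, the Weierstrass theorem
gives nowhere zero polynomial maps $w_j$ converging uniformly to
$h_0+h_1$. By \eqref{eq-1}, the maps $\rho(f_j,w_j)\in\F$ converge
uniformly to $\rho(h_0,h_0+h_1)=h_1$.
\end{proof}

In the next two statements we identify $\SB^p$ with $\R^p\cup\{\infty\}$
by stereographic projection. For $v\in\R^p$ and $s\in\R$, not both zero,
the point $v/s$ (read as $\infty$ if $s=0$) then corresponds to
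\begin{equation}\label{eq-2}
\frac{(2sv,\ |v|^2-s^2)}{|v|^2+s^2}\in\SB^p.
\end{equation}
We shall need to multiply a map into $\R^p\cup\{\infty\}$ by a matrix that
may degenerate.

\begin{lemma}\label{lem-2-2}
Let $T$ be a compact metric space, and let
$f\colon T\to\R^p\cup\{\infty\}$ and $M\colon T\to\R^{p\times p}$ be
continuous maps such that $M$ is invertible at each point of $f^{-1}(0)$.
Put
\begin{equation*}
M*f=\frac{Mf}{(\det M)^3}\quad\text{on }
\Omega=\{f\neq\infty,\ \det M\neq0\},
\qquad M*f=\infty\quad\text{on }T\setminus\Omega.
\end{equation*}
Then $M*f$ is continuous.
\end{lemma}

\begin{proof}
Continuity on the open set $\Omega$ is clear. Let $C>0$ bound the operator
norm of the adjugate matrix $\adj M$ on $T$. Cramer's rule
$(\det M)f=(\adj M)Mf$ gives
\begin{equation*}
|M*f|\geq\frac{|f|}{C(\det M)^2}\quad\text{on }\Omega.
\end{equation*}
At a point outside $\Omega$, either $f=\infty$, or $\det M=0$ and
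$f\neq0$. In both cases the right-hand side tends to infinity as that
point is approached from $\Omega$.
\end{proof}

\begin{proposition}\label{prop-2-3}
For every nice continuous rational map $f\colon X\to\SB^p$ there are a
Zariski closed set $S\subseteq X$ with $\dim S\leq n-p$ and a continuous
map $g\colon X\to\SB^p$, homotopic to $f$, which is constant on $S$ and
regular on $X\setminus S$.
\end{proposition}

\begin{proof}
The set $U=X\setminus(P(f)\cup f^{-1}(\infty))$ is Zariski open, and
$f|_U\colon U\to\R^p$ is regular. The Zariski closure of the graph of
$f|_U$ is the zero set of a polynomial $\gamma\colon X\times\R^p\to\R$,
and has dimension at most $n$ by (F2). Since $f$ is nice,
$\R^p\setminus f(P(f))$ is open and nonempty. By (F3), applied to the
projection $\gamma^{-1}(0)\to\R^p$, it contains a point $y$ for which the
zero set of $\gamma(\cdot,y)$ has dimension at most $n-p$. Translations of
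$\R^p\cup\{\infty\}$ are homotopic to the identity, so we may replace $f$
by $f-y$ and assume that $y=0$. Setting $a=\gamma(\cdot,0)\colon X\to\R$,
we have
\begin{equation*}
f^{-1}(0)\subseteq U\quad\text{and}\quad\dim a^{-1}(0)\leq n-p.
\end{equation*}

Write $\gamma(x,u)=a(x)-\langle\beta(x,u),u\rangle$ with a polynomial map
$\beta\colon X\times\R^p\to\R^p$. The substitution $u=f(x)$ yields
$a=\langle b,f\rangle$ on $U$, where $b(x)=\beta(x,f(x))$ is regular on
$U$. By (F1), there are a polynomial $q\geq0$ with zero set $X\setminus U$
and polynomial maps $F,B\colon X\to\R^p$ such that $F=qf$ and $B=qb$ on
$U$. For a column vector $c\in\R^p$ and $t\in[0,1]$, define on $X$ a
vector and two matrices by
\begin{equation*}
G=F+ac,\qquad L=q^2I+cB^{\mathsf T},\qquad M_t=(1-t)I+tqL.
\end{equation*}
Their entries are polynomials, and
\begin{equation}\label{eq-3}
Lf=q^2f+q\langle b,f\rangle c=qG\quad\text{on }U.
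\end{equation}

We now choose $c$. For $c=0$, the matrix $M_t=(1-t+tq^3)I$ is invertible
on the compact set $f^{-1}(0)\times[0,1]$. The same is therefore true for
all small $c$. Moreover, a zero of $G$ lies either in $a^{-1}(0)$ or in
the fiber over $c$ of the map $-F/a\colon X\setminus a^{-1}(0)\to\R^p$.
Thus (F3) allows us to fix such a small $c$ with
\begin{equation*}
\dim G^{-1}(0)\leq n-p.
\end{equation*}

By Lemma~\ref{lem-2-2} with $T=X\times[0,1]$, the maps $M_t*f$ form a
homotopy from $f$ to $g=(qL)*f$. Put $s=q^{3p-2}(\det L)^3$. This
polynomial has the same zeros as $\det(qL)$ and vanishes outside $U$.
Hence $g=\infty$ where $s=0$, while \eqref{eq-3} gives
\begin{equation*}
g=\frac{q^2G}{q^{3p}(\det L)^3}=\frac Gs\quad\text{where }s\neq0.
\end{equation*}
Let $S=G^{-1}(0)\cap s^{-1}(0)$. Then $\dim S\leq n-p$ and $g=\infty$ on
$S$. Formula \eqref{eq-2} with $v=G$ shows that $g$ is regular on
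$X\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-1}]
Two continuous maps into $\SB^p$ that are nowhere antipodal are homotopic,
so (a) implies (b).

Assume (b). By Proposition~\ref{prop-2-3}, there is a Zariski closed set
$S\subseteq X$ with $\dim S\leq n-p<p$ such that $h$ is homotopic to a
member of
\begin{equation*}
\F=\{\varphi\in\C(X,\SB^p)\mid
\varphi|_S\text{ and }\varphi|_{X\setminus S}\text{ are regular}\}.
\end{equation*}
This set is stable because $\rho$ is regular. Hence $h\in\overline{\F}$ by
Lemma~\ref{lem-2-1}.

It remains to see that each $\varphi\in\F$ is a nice continuous rational
map. It is regular on $X\setminus S$ and on the Zariski interior of $S$
(which is empty if $X$ is nonsingular). The union of these two Zariski
open sets is Zariski dense in $X$. Thus $\varphi$ is continuous rational
and $P(\varphi)\subseteq S$. Finally, $\dim\varphi(S)<p$ by (F2), so
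$\varphi(P(\varphi))\neq\SB^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-2}]
Since $\rho$ is regular, the set of regular maps and the set of continuous
rational maps are both stable. Apply Lemma~\ref{lem-2-1}.
\end{proof}

\end{document}
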